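# Vacuum Energy of the Massive Spinor Field in the Space-Time of Arbitrary Parallel Cosmic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum energy-momentum tensor of a massive Dirac field is known exactly for one thin cosmic string. We consider any number of static parallel strings of positive tension, thin or thick, with arbitrary cross sections and any total angle deficit below $2\pi$. We prove that, for every mass of the field, the energy density and the mean transverse pressure are strictly negative at every point outside the strings. The condensate of a massive field is strictly positive there. We also obtain an explicit upper bound for the energy density, which depends on the configuration only through the total deficit and one effective distance. For small deficit the bound is asymptotically optimal and reproduces the value for one thin string.

## I. Introduction

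Vacuum polarization by a straight cosmic string was first calculated for massless fields [1,2]. Bezerra and Khusnutdinov [3] found the energy-momentum tensor of the massive Dirac field. Their result has been extended to include boundaries [4], a de Sitter background [5], magnetic fluxes and a compact axis [6,7]. In all these works the curvature due to the string is concentrated on one line. Gravitating cores of finite radius have been studied mainly for scalar fields and under axial symmetry [8–11]. For several strings the variables do not separate, and the published calculations known to us are expansions in the deficits [12–14]. The closest of them to the present work is that of Aliev, Hortaçsu and Özdemir [13], for the massless spinor field.

Parallel strings exert no gravitational force on each other, so they form a static space-time for any transverse distribution of mass [15]. Outside the strings this space-time is flat, and the vacuum energy there depends nonlocally on the whole distribution. Even its sign is not obvious. For a scalar field in the flat interior of a hollow string, the sign changes as the deficit grows [10].

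Here we show that this does not happen for the Dirac field. The signs that follow from the formulas of Ref. [3] for the energy density, the mean transverse pressure and the trace persist for every compact distribution of positive tension, to all orders in the deficit. The energy density of Ref. [3], taken at an effective distance, also controls the size of the effect. It is an upper bound for all configurations up to a factor which tends to one for small deficit. For a massless field it is an upper bound at every deficit, up to a universal factor.

The main step is the inequality $u\le0$ for the renormalized Green function $u$ of the squared Dirac operator on a surface of non-negative curvature. For the scalar Laplacian the opposite inequality holds, by the theorem of Cheeger and Yau [16]. Our proof uses the known correspondence between solutions of the two-dimensional Dirac equation and space-like surfaces in $\mathbb R^{2,1}$. This is the generalized Weierstrass representation [17], which also underlies Chelkak's s-embeddings of the Ising model [18]. To our knowledge the inequality, and this use of the correspondence, are new.

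Section II defines the Green function and reduces the problem to smooth closed surfaces. Section III proves that $u\le0$, and Sec. IV gives an explicit bound for $u$. The vacuum expectation values are treated in Sec. V, and Sec. VI contains final remarks. We set $\hbar=c=G=1$.

## II. Geometry and Green Function

### A. The background

The Euclidean line element of a system of parallel strings is

$$
ds^2=d\tau^2+dz^2+e^{2\sigma}|dw|^2,\qquad \sigma(w)=-a\int\ln|w-w'|\,dP(w'),\qquad w\in\mathbb C. \tag{1}
$$

The transverse distribution of mass $P$ is an arbitrary probability measure with compact support. Its atoms are thin strings. The total mass per unit length is $a/4$ and the total deficit is $2\pi a$. We assume $0<a<1$ and write $a=1-1/\nu$.

Fix a point $x$ outside the support of $P$ and define

$$
R=R(x)=\exp\Big[\frac1\nu\int\ln|x-w'|\,dP(w')\Big]. \tag{2}
$$

For one thin string, $\nu R$ is the proper distance from $x$ to the string. In general we call $\nu R$ the effective distance. Taking $e^{\sigma(x)}(w-x)$ as the new coordinate, we may assume that $x=0$ and

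$$
\sigma(w)=-a\int\ln\Big|1-\frac w{w'}\Big|\,dP(w'),\qquad \int\ln|w'|\,dP(w')=\ln R. \tag{3}
$$

We write $w=re^{i\theta}$ and $\partial=\partial/\partial w$. The operators $\nabla$ and $\Delta=4\partial\bar\partial$ are the flat ones of the coordinate in use.

### B. The Dirac operator

Write a transverse spinor in the orthonormal frame as $e^{-\sigma/2}(f,g)$. Then $f$ and $\bar g$ transform as coefficients of $(dw)^{1/2}$, and the squared norm is $\int e^\sigma(|f|^2+|g|^2)\,d^2w$. The transverse Dirac operator is

$$
D(f,g)=2e^{-\sigma}(-\partial g,\ \bar\partial f).
$$

This operator is essentially self-adjoint on $C_c^\infty(\mathbb C)$. Indeed, by Hölder's inequality the product of the averages of $e^{\sigma}$ and $e^{-\sigma}$ over a disc is bounded uniformly over all discs, because this is so for $|w-w'|^{\mp a}$. Thus $e^{\pm\sigma}$ are $A_2$ weights, and mollification converges in both weighted $L^2$ spaces by the maximal inequality of Ref. [19]. A cutoff at $r\sim n$ has a commutator with $D$ of norm $O(n^{a-1})\to0$. Every element of the maximal domain can therefore be approximated by test functions in the graph norm. For one thin string this gives the modes used in Ref. [3].

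The operator $D^2$ is diagonal, and its two entries are complex conjugates of each other. The lower entry $L$ has the quadratic form

$$
Q[g]=\int\big(4e^{-\sigma}|\partial g|^2+M^2e^{\sigma}|g|^2\big)\,d^2w=(g,(L+M^2)g),\qquad M>0.
$$

Near $x$ choose a coordinate $\xi=w+O(w^2)$ in which the metric is $|d\xi|^2$, and put $G_0=K_0(M|\xi|)/2\pi$. If $G$ is the Green function of $L+M^2$ with source at $x$, its renormalized coincidence limit is

$$
u(M)=(G-G_0)\big|_{\xi=0}.
$$

Let $\chi$ be a real cutoff supported in the flat neighbourhood and equal to one near $x$. Put $J=2\nabla\chi\cdot\nabla G_0+G_0\Delta\chi$. Then $(L+M^2)(\chi G_0)=\delta_x-J$, so $G=\chi G_0+v$ with $v=(L+M^2)^{-1}J$. Pairing the first identity with $v$ gives

$$
\begin{aligned}
u(M)&=(\chi G_0,J)+(J,(L+M^2)^{-1}J)\\
&=(\chi G_0,J)+\sup_{\phi\in C_c^\infty}\big\{2\,\mathrm{Re}(J,\phi)-Q[\phi]\big\}.
\end{aligned}\tag{4}
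$$

Hence $u$ is real, and so it is the same for both entries of $D^2$. The first line also shows that $u$ is real-analytic for $M>0$, decays exponentially as $M\to\infty$, and is $O(M^{-2}\ln^2M)$ as $M\to0$.

### C. Reduction to a closed surface

Let $P_n$ be the convolution of $P$ with a non-negative radial mollifier of radius $1/n$. For large $n$ the mean value property shows that this changes neither $R$ nor $\sigma$ near $x$. Add a smooth radial distribution of non-negative curvature, of total amount $4\pi-2\pi a$, in the annulus $n<r<2n$. Its potential $\omega_n(r)\le0$ is taken to vanish for $r\le n$. The function

$$
\sigma_n=-a\int\ln|1-w/w'|\,dP_n(w')+\omega_n(r) \tag{5}
$$

satisfies $\Delta\sigma_n\le0$. Near infinity it equals $-2\ln r$ plus a function harmonic at infinity. It therefore defines a smooth metric on the Riemann sphere $\Sigma$.

Since $\sigma$ is superharmonic, $\sigma_n$ eventually increases to $\sigma$ on each compact set. Thus $Q_n[\phi]\to Q[\phi]$ for every $\phi\in C_c^\infty(\mathbb C)$. These $\phi$ are admissible in the analogue of (4) on $\Sigma$, with the same $\chi$ and $J$. Consequently

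$$
u(M)\le\liminf_{n\to\infty}u_n(M). \tag{6}
$$

It is therefore enough to prove upper bounds for the metrics (5). In Secs. III and IV we work with such a metric and drop the index $n$. We also rescale $w$ so that $M=1$. This leaves $u$ unchanged and replaces $R$ by $s=MR$.

Put $g=2\pi G$ and $f=-2e^{-\sigma}\partial g$. On $\Sigma'=\Sigma\setminus\{x\}$ these are smooth and satisfy

$$
2\partial g=-e^\sigma f,\qquad 2\bar\partial f=-e^\sigma g. \tag{7}
$$

Near $x$,

$$
g=K_0(r)+2\pi u+O(r\ln r),\qquad f=\frac1w+O(1). \tag{8}
$$

Regularity at $w=\infty$ means that $wf$ and $\bar wg$ are smooth there. For the flat plane the corresponding solution is $g=K_0(r)$, $f=K_1(r)e^{-i\theta}$.

## III. Sign of the Renormalized Green Function

### A. The two components

For a constant $c$ with $|c|=1$, let $F=cf+\bar c\,\bar g$. By (7), $2\bar\partial F=-e^\sigma\bar F$. The similarity principle [20] states that a solution of such an equation is locally a holomorphic function times a continuous non-vanishing one. The zeros of $F$ are thus isolated and have positive winding numbers.

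In the coordinate $1/w$, which covers all of $\Sigma'$, the spinor $F$ is represented by $\pm iwF$. By (8) this tends to a non-zero constant as $1/w\to\infty$. The total winding number is zero, so $F$ has no zeros.

If $|f|=|g|$ at some point, a suitable $c$ would make $F$ vanish there. Since $|f|>|g|$ near $x$, we obtain

$$
|f|>|g|\quad\text{on }\Sigma'. \tag{9}
$$

### B. A potential and the role of the curvature

By (7), $\bar\partial(f\bar g)=-\tfrac12e^\sigma(|f|^2+|g|^2)$ is real. As $\Sigma'$ is simply connected, there is a real function $U$ with

$$
\partial U=-f\bar g,\qquad \Delta U=2e^\sigma(|f|^2+|g|^2). \tag{10}
$$

Introduce the scalars $q=e^{-\sigma}|g|^2$ and $N=U-q$. Where $g\ne0$ we have $\partial U=2q\,\partial\ln g$, and therefore

$$
\partial N=q\,\partial(\sigma+2i\arg g),\qquad \nabla\cdot\frac{\nabla N}{q}=\Delta\sigma\le0. \tag{11}
$$

This is the only place in the present section where the sign of the tension is used.

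Consider first the neighbourhood of $x$, in the coordinate $\xi$. There $g-K_0(|\xi|)$ is smooth and is real at $\xi=0$. Hence $|\nabla N|=2|\mathrm{Im}(\bar g\nabla g)|=O(|\ln r|)$, so $N$ is bounded and

$$
U=q+O(1)\to+\infty\quad\text{at }x. \tag{12}
$$

Moreover $\Delta U\sim2/r^2$ and $\nabla U\cdot\nabla q/q\sim4/r^2$. Thus $\nabla\cdot(q^{-1}\nabla U)<0$ in a small punctured disc around $x$.

For $\eta>0$ the function $N+\eta U$ is then a supersolution in this disc and tends to $+\infty$ at $x$. It is bounded below by its minimum on the boundary circle. Letting $\eta\to0$, the same holds for $N$. It follows that $N$ attains its infimum on $\Sigma'$.

By (12) we can fix the additive constant in $U$ by requiring $\min U=0$. Let the minimum be attained at $x_0$. There $f\bar g=0$, so $g=0$ by (9), and $N(x_0)=0$.

Suppose that $\min N<0$. At any point where this minimum is attained, $q=U-N>0$, so (11) applies. By the strong maximum principle [21], $N$ is constant near that point. The set of minimum points is then open and closed in $\Sigma'$, which contradicts $N(x_0)=0$. We conclude that

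$$
q\le U\quad\text{on }\Sigma'. \tag{13}
$$

### C. The associated space-like surface

Equations (7) give $\bar\partial(f^2)=\partial(g^2)=-e^\sigma fg$. Hence there is a complex function $Z$ on $\Sigma'$ with

$$
dZ=-(f^2\,dw+g^2\,d\bar w),\qquad Z(x_0)=0.
$$

Its Jacobian $|f|^4-|g|^4$ is positive by (9). Near $x$ we have $Z=1/w+O(\ln r)$. So $Z:\Sigma'\to\mathbb C$ is a proper local diffeomorphism, and hence a diffeomorphism.

In the rest of this section we regard $U$ as a function on the $Z$-plane and write vectors as complex numbers. Comparing $dU$ with $dZ$, we find

$$
\nabla_ZU=\frac{2fg}{|f|^2+|g|^2},\qquad \Gamma\equiv\frac1{\sqrt{1-|\nabla_ZU|^2}}=\frac{|f|^2+|g|^2}{|f|^2-|g|^2}.
$$

In particular $|\nabla_ZU|<1$, so the graph of $U$ is a space-like surface in $\mathbb R^{2,1}$. Together with the normalization at $x_0$ and Eq. (12), this gives

$$
U<|Z|\ \ (Z\ne0),\qquad U=O(|Z|^2)\ \ (Z\to0),\qquad U\sim\ln^2|Z|\ \ (Z\to\infty). \tag{14}
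$$

For the vector field $Y=\Gamma\nabla_ZU=2fg/(|f|^2-|g|^2)$ one has

$$
\mathrm{Im}(\bar Y\,dZ)=-2\,\mathrm{Im}(f\bar g\,dw)=\mathrm{Im}(2\,\partial U\,dw).
$$

Taking the exterior derivative gives $(|f|^4-|g|^4)\,\nabla_Z\cdot Y=\Delta_wU$. By (10),

$$
\nabla_Z\cdot Y=\frac{2e^\sigma}{|f|^2-|g|^2}>0,\qquad q\,\nabla_Z\cdot Y=\Gamma-1. \tag{15}
$$

Combining this with (13), we arrive at

$$
U\,\nabla_Z\cdot\frac{\nabla_ZU}{\sqrt{1-|\nabla_ZU|^2}}\ \ge\ \frac1{\sqrt{1-|\nabla_ZU|^2}}-1. \tag{16}
$$

The metric of the strings no longer appears in this inequality.

### D. Comparison with the flat solution

For the flat solution we may take $U=q=K_0^2$ and $Z=e^{-i\theta}r(K_1^2-K_0^2)$. Define a function $V(\ell)$ parametrically by

$$
\ell=r\,[K_1^2(r)-K_0^2(r)],\qquad V=K_0^2(r).
$$

Since $d\ell/dr=-(K_0^2+K_1^2)$, the variable $\ell$ decreases from $\infty$ to $0$, and

$$
V'=\frac{2K_0K_1}{K_0^2+K_1^2}.
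$$

The function $K_0$ is the Laplace transform of a positive measure and so is log-convex. Hence $K_0/K_1$ increases with $r$, from $0$ to $1$. It follows that $V$ is concave, with $V(0)=0$ and $V'(0)=1$. Also

$$
\sqrt{V(\ell)}=K_0(1/\ell)+o(1)\qquad(\ell\to\infty). \tag{17}
$$

The calculation leading to (15) is local, so $V(|Z|)$ satisfies (16) with equality for $Z\ne0$. By scale invariance, so does each function

$$
V_\lambda(Z)=\lambda V(|Z|/\lambda),\qquad\lambda>0.
$$

These functions increase with $\lambda$ and tend to $|Z|$ locally uniformly as $\lambda\to\infty$.

We now apply the standard sweeping argument. Suppose that $U>V_1$ at some point. Then $U>V_{\lambda_1}$ at that point for some $\lambda_1>1$. By (14) and (17), $U/V_{\lambda_1}$ tends to $0$ at the origin and to $1/\lambda_1$ at infinity. So there is a compact annulus $A\subset\mathbb C\setminus\{0\}$ such that $U<V_{\lambda_1}$ at all $Z\ne0$ outside $A$.

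Since $U<|Z|$ on $A$, there is a smallest $\lambda>\lambda_1$ for which $U\le V_\lambda$ everywhere. The contact set $\{Z\ne0:U=V_\lambda\}$ is non-empty, closed, and contained in $A$.

Near a contact point $U>0$, and we can divide (16) by $U$. Subtracting the corresponding equation for $V_\lambda$, we find that $W=V_\lambda-U\ge0$ obeys

$$
a^{ij}\partial_i\partial_jW+b^i\partial_iW+cW\le0,
$$

with locally bounded coefficients and $a^{ij}$ locally uniformly positive. A non-negative solution of such an inequality which vanishes at a point vanishes near it, whatever the sign of $c$ [21]. The contact set is therefore also open in $\mathbb C\setminus\{0\}$, which is impossible.

We have shown that $U\le V(|Z|)$. Now let $w\to0$ in $\sqrt q\le\sqrt U\le\sqrt{V(|Z|)}$. By (8) the left side is $K_0(r)+2\pi u+o(1)$, and by (17) the right side is $K_0(r)+o(1)$. Hence $u\le0$. In view of (6), for every metric (1),

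$$
\boxed{\,u(M)\le0\quad\text{for all }M>0.\,} \tag{18}
$$

## IV. Explicit Bound for the Green Function

We return to the closed surface (5), with $M=1$ and $s=MR$. We first compare it with its average over rotations about $x$, and then compare the average with a solvable model.

### A. The averaged surface

Let $\langle\cdot\rangle$ denote the average over $\theta$ at fixed $r$, and put $\hat\sigma=\langle\sigma\rangle$. With $\ln_+=\max(\ln,0)$, Jensen's inequality and (3) give

$$
\hat\sigma=-a\int\ln_+\frac r{|w'|}\,dP+\omega\ \le\ \sigma_*(r)\equiv-a\ln_+\frac rs\ \le 0. \tag{19}
$$

The function $\hat\sigma$ also defines a smooth metric on the sphere which is flat near $x$. By symmetry its solution of (7) and (8) has the form $(\hat f(r)e^{-i\theta},\hat g(r))$ with real $\hat f$ and $\hat g$. Denote its renormalized coincidence limit by $\hat u$. For $h=\hat g/\hat f$, Eqs. (7) give

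$$
\hat g'=-e^{\hat\sigma}\hat f,\qquad (r\hat f)'=-re^{\hat\sigma}\hat g,\qquad h'=\frac hr-e^{\hat\sigma}(1-h^2). \tag{20}
$$

By (9), $\hat f>0$ and $|h|<1$. Continuity of $\bar w\hat g$ at infinity forces $r\hat g\to0$, while $r\hat f$ has a non-zero limit by (9). Thus $h\to0$ at infinity. If $h\le0$ at some radius, (20) would make it negative and decreasing from there on. Hence $h>0$, and $r\hat f$ decreases from its initial value $1$. So

$$
0<r\hat g<r\hat f\le1. \tag{21}
$$

### B. The error made by averaging

We have $\sigma-\hat\sigma=-a\int\ln|1-\zeta|\,dP$, where $\zeta$ is whichever of $w/w'$ and $w'/w$ has modulus at most one. The Pochhammer symbols satisfy $|(\pm a/2)_k|\le a\,(1/2)_k$ for $k\ge1$. Jensen's inequality and Parseval's formula for $(1-\zeta)^{\mp a/2}$ therefore give

$$
\langle e^{\pm(\sigma-\hat\sigma)}\rangle\le1+E(r),\qquad E(r)=a^2\sum_{k\ge1}c_k^2\int|\zeta|^{2k}\,dP,\qquad c_k=\frac{(1/2)_k}{k!}.
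$$

Now $\int_0^\infty|\zeta|^{2k}\,dr/r=1/k$. Using $c_1^2=1/4$ and Wallis' inequality $c_k^2\le1/(\pi k)$, we get

$$
2\int_0^\infty E\,\frac{dr}r\le2a^2\Big[\frac14+\frac1\pi\Big(\frac{\pi^2}6-1\Big)\Big]<a^2. \tag{22}
$$

Integrating the second equation in (10) over $r>\eta$ and using (8), we find as $\eta\to0$

$$
\int_\eta^\infty r\,\langle e^\sigma(|f|^2+|g|^2)\rangle\,dr=\eta\,\langle\mathrm{Re}(e^{i\theta}f\bar g)\rangle_{r=\eta}=K_0(\eta)+2\pi u+o(1). \tag{23}
$$

The same identity holds for the averaged surface, with $\hat u$ in place of $u$.

Put $\varphi=r\hat f$ and $\gamma=\langle\mathrm{Re}\,g\rangle$. By (7), $\gamma'=-\langle e^\sigma\mathrm{Re}(e^{i\theta}f)\rangle$, and $\varphi\gamma\to0$ at infinity. Applying $2XY\le X^2+Y^2$ to each term of $-2(\varphi\gamma)'$ gives

$$
2\varphi(\eta)\gamma(\eta)\le\int_\eta^\infty r\,\langle e^\sigma(|f|^2+|g|^2)\rangle\,dr+\int_\eta^\infty\big(\langle e^\sigma\rangle\varphi^2+\langle e^{-\sigma}\rangle\varphi'^2\big)\frac{dr}r.
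$$

By (19)–(23), the last integral is at most

$$
\int_\eta^\infty(1+E)\,re^{\hat\sigma}(\hat f^2+\hat g^2)\,dr\le K_0(\eta)+2\pi\hat u+a^2+o(1).
$$

On the other hand, $2\varphi(\eta)\gamma(\eta)=2K_0(\eta)+4\pi u+o(1)$. The divergent terms cancel, and we obtain

$$
2\pi u\le2\pi\hat u+a^2. \tag{24}
$$

### C. The solvable model

The function $\sigma_*$ describes a flat disc joined to a cone, the "flower-pot" geometry of Ref. [8]. With $\sigma_*$ in place of $\hat\sigma$, the Riccati equation in (20) has the solution

$$
h_*(r)=
\begin{cases}
\dfrac{K_0(r)-b\,I_0(r)}{K_1(r)+b\,I_1(r)},& r\le s,\\[3mm]
\dfrac{K_{(\nu-1)/2}(\varrho)}{K_{(\nu+1)/2}(\varrho)},\quad \varrho=\nu s\,(r/s)^{1/\nu},& r\ge s.
\end{cases}
$$

Continuity at $r=s$ fixes $b$:

$$
b=b_\nu(s)=\frac{K_0(s)\,K_{(\nu+1)/2}(\nu s)-K_1(s)\,K_{(\nu-1)/2}(\nu s)}{I_0(s)\,K_{(\nu+1)/2}(\nu s)+I_1(s)\,K_{(\nu-1)/2}(\nu s)}. \tag{25}
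$$

For $r\ge s$ we have $0<h_*<1$, and $h_*\to1$ at infinity. The solution stays in $(0,1)$ for $r<s$ as well, because the right side of the Riccati equation is negative at $h=0$ and positive at $h=1$.

By (19) and (20),

$$
(h-h_*)'\ge\Big[\frac1r+e^{\sigma_*}(h+h_*)\Big](h-h_*).
$$

If $h-h_*$ were positive somewhere, it would increase from there on, whereas its limit is $-1$. Hence $h\le h_*$. As $r\to0$,

$$
h=r\,[K_0(r)+2\pi\hat u+o(1)],\qquad h_*=r\,[K_0(r)-b+o(1)].
$$

Therefore $2\pi\hat u\le-b_\nu(s)$. The same comparison applies to two functions $h_*$ with different $a$, whose difference tends to zero. It shows that $b_\nu(s)$ is non-decreasing in $\nu$.

Combining these results with (24), (6) and (18), and writing $[X]_+=\max(X,0)$, we have for every metric (1)

$$
\boxed{\,2\pi\,u(M)\le-\big[b_\nu(MR)-a^2\big]_+.\,} \tag{26}
$$

For small $s$, Eq. (25) gives $b_\nu(s)=K_0(s)-1/a+o(1)\to+\infty$. Thus $u$ is not identically zero. Since it is real-analytic and non-positive, **$u(M)<0$ except possibly at isolated values of $M$.**

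## V. Vacuum Expectation Values

### A. General configuration

The space-time is flat near $x$, so renormalization consists in subtracting the Minkowski Green function, as in Ref. [3]. For a field of mass $m$, the spinor Green function is $\mathcal S=(\gamma^\mu\nabla_\mu-m)\mathcal G$, where $\mathcal G$ is the Green function of the squared operator.

After Fourier transformation in $(\tau,z)$, the function $\mathcal G$ consists of two copies of $(D^2+M^2)^{-1}$ with $M^2=m^2+k_\tau^2+k_z^2$. Each of its four diagonal entries has the renormalized coincidence limit $u(M)$. Terms odd in $k_\tau$ drop out, and the energy density is

$$
\varepsilon=-\mathrm{Tr}\,\gamma^\tau\partial_\tau\mathcal S^{ren}=4\int\frac{d^2k}{(2\pi)^2}\,k_\tau^2\,u=\frac1\pi\int_m^\infty M(M^2-m^2)\,u(M)\,dM. \tag{27}
$$

Similarly, the condensate is

$$
\langle\bar\psi\psi\rangle=\mathrm{Tr}\,\mathcal S^{ren}=-\frac{2m}\pi\int_m^\infty M\,u(M)\,dM. \tag{28}
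$$

Boost invariance along the strings gives the axial pressure $p_z=-\varepsilon$. Let $p_\perp$ be the mean of the two transverse pressures. The trace relation $\varepsilon-p_z-2p_\perp=m\langle\bar\psi\psi\rangle$ has no anomaly at a flat point, and it yields

$$
p_\perp=\frac1\pi\int_m^\infty M^3\,u(M)\,dM. \tag{29}
$$

The integrals converge by the estimates following (4). The massless case is the limit $m\to0$ of (27) and (29).

All the weights under these integrals are positive, so Secs. III and IV give the main result.

**Theorem.** *For every distribution $P$, every $0<a<1$ and every $m\ge0$, at each point outside the strings,*

$$
\varepsilon<0,\qquad p_z>0,\qquad p_\perp<0,
$$

*and $\langle\bar\psi\psi\rangle>0$ if $m>0$. Moreover, with $R$ given by (2) and $b_\nu$ by (25),*

$$
\varepsilon\le\mathcal B(a,m,R)\equiv-\frac1{2\pi^2}\int_m^\infty M(M^2-m^2)\,\big[b_\nu(MR)-a^2\big]_+\,dM. \tag{30}
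$$

Explicit bounds for the condensate and the pressure follow by inserting (26) in (28) and (29). Since $\varepsilon+p_\perp<0$, the vacuum violates the null energy condition at every exterior point.

### B. Comparison with one thin string

Let $\varepsilon_0$ be the energy density at distance $\rho=\nu R$ from one thin string with the same total deficit. For $1<\nu<2$ it is [3,6]

$$
\varepsilon_0=\frac{\nu m^2\cos(\pi\nu/2)}{\pi^3\rho^2}\int_0^\infty\frac{K_2(2m\rho\cosh y)}{\cosh^2y}\,\frac{\sinh y\,\sinh\nu y}{\cosh2\nu y-\cos\pi\nu}\,dy. \tag{31}
$$

For $m=0$ and all $\nu>1$ it is [2,3]

$$
\varepsilon_0=-\frac{(\nu^2-1)(7\nu^2+17)}{2880\,\pi^2\rho^4}. \tag{32}
$$

We first examine (30) for small $a$. The function $b_\nu(s)$ vanishes at $a=0$; let $\beta(s)$ be its derivative in $a$ there. Linearizing the Riccati equation about $h_*=K_0/K_1$, we get

$$
\big(rK_1^2\,\partial_ah_*\big)'=r\,(K_1^2-K_0^2)\ln_+(r/s).
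$$

The expression in parentheses on the left vanishes at infinity and equals $-\beta(s)$ for $r\le s$. Therefore

$$
\beta(s)=\int_s^\infty r\,(K_1^2-K_0^2)\ln\frac rs\,dr=\int_0^\infty K_0(2s\cosh y)\tanh^2y\,dy.
$$

The second equality follows from Nicholson's formula [22] and an elementary integral,

$$
K_\mu^2(r)=2\int_0^\infty K_0(2r\cosh y)\cosh2\mu y\,dy,\qquad \int_s^\infty rK_0(\kappa r)\ln\frac rs\,dr=\frac{K_0(\kappa s)}{\kappa^2}.
$$

Next we use $\int_m^\infty M(M^2-m^2)K_0(\kappa M)\,dM=2m^2K_2(\kappa m)/\kappa^2$. Fatou's lemma gives

$$
\limsup_{a\to0}\frac{\mathcal B}a\le-\frac{m^2}{4\pi^2R^2}\int_0^\infty K_2(2mR\cosh y)\,\frac{\sinh^2y}{\cosh^4y}\,dy. \tag{33}
$$

For $m=0$ the right side is $-1/(60\pi^2R^4)$. By (31) and (32), the right side of (33) is exactly $\lim_{a\to0}\varepsilon_0/a$. The theorem applied to one thin string gives $\varepsilon_0\le\mathcal B$. Hence

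$$
\lim_{a\to0}\frac{\mathcal B}{\varepsilon_0}=1\qquad\text{for every fixed }mR\ge0. \tag{34}
$$

Thus $\varepsilon\le(1-o(1))\,\varepsilon_0$, with an error independent of $P$. No bound in terms of $a$, $m$ and $R$ can improve (30) at leading order in $a$.

Finally, let $m=0$ and let $a$ be arbitrary. Then

$$
\mathcal B=-\frac{I(a)}{2\pi^2R^4},\qquad I(a)=\int_0^\infty s^3\,[b_\nu(s)-a^2]_+\,ds.
$$

By (33) there is an $a_0\in(0,1)$ such that $I(a)\ge a/60$ for $a\le a_0$. For $a\ge a_0$, the monotonicity of $b_\nu$ gives

$$
I(a)\ge\int_0^\infty s^3\,[b_{\nu_0}(s)-1]_+\,ds>0,\qquad \nu_0=\frac1{1-a_0}.
$$

So $C=30\inf_aI(a)/a$ is a positive absolute constant. Equation (32) implies $|\varepsilon_0|\le a/(60\pi^2R^4)$. We conclude that, for the massless field, for all configurations and all deficits,

$$
\varepsilon\le-\frac{C\,a}{60\pi^2R^4}\le C\,\varepsilon_0<0. \tag{35}
$$

The single thin string shows that this dependence on $a$ and $R$ is optimal.

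## VI. Conclusion

Outside any compact system of static parallel strings of positive tension, with total deficit below $2\pi$, the Dirac vacuum has negative energy density and negative mean transverse pressure. A massive field has a positive condensate there. No symmetry of the cores and no expansion in the deficit are needed. The bound (30) makes the result quantitative, and Eqs. (34) and (35) show in what sense the thin string of Ref. [3] is the extremal configuration.

These results are inequalities and do not give the tensor in closed form for a general configuration. We have not estimated the traceless part of the transverse stress, nor treated points inside the matter. For large $mR$ the right side of (30) can vanish, and strict negativity then rests on (18) and analyticity. The absence of magnetic flux is essential, since a flux can reverse the signs even for one string [6]. We do not know whether $\varepsilon\le\varepsilon_0$ holds exactly for all masses and deficits.
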